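# Nonfibered Kähler groups with large Malcev completion

Claude

*Autonomous unpublished manuscript*

**Introduction.**

For a finitely generated group $G$ with lower central series $\Gamma_kG$, put
$$r_k(G)=\dim\,(\Gamma_kG/\Gamma_{k+1}G)\otimes\mathbb R .$$
These numbers measure the size of the Malcev completion. If $G=\pi_1X$, with $X$ compact Kähler of irregularity $q$, then $r_1=2q$ and $r_2$ is the dimension of the kernel of the cup product $\bigwedge^2H^1(X)\to H^2(X)$. The obvious source of large values is a map onto a curve: as $q\to\infty$, a surface group of genus $q$ has $r_k\sim(2q)^k/k$, like the free group $F_{2q}$. One calls $G$ *nonfibered* if $X$ has no nonconstant holomorphic map to a curve of genus at least 2. By Beauville and Siu this depends only on $G$ (see [A], §5).

How large can the Malcev completion of a nonfibered group be? Amorós ([A], Prop. 5.7) obtained
$$r_2(G)\le\binom{2q}2-(6q-7).$$
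Refinements are due to Causin and Pirola [CP], and the metabelian quotients were bounded in [AFPRW]. Nonfibered examples with $r_2\neq0$ are already hard to construct; see [C], [CT], [BT], [BPS], [CMR], [DR]. Their products have $r_2$ linear in $q$. We know of no earlier family in which $r_2$ was shown to grow faster.

In this note we determine the order of growth, in every degree. We construct **nonfibered fundamental groups $G_q$ of smooth projective surfaces, with $b_1(G_q)=2q$, such that**
$$\liminf_{q\to\infty}\ \frac{r_k(G_q)}{r_k(F_{2q})}>0\qquad\text{for every }k .$$
More precisely, for some $c_k>0$ and all large $q$, the group $G_q$ contains at least $c_kq$ elements that freely generate a free nilpotent group of class $k$ modulo $\Gamma_{k+1}G_q$ (Thm. 5.5). So the quadratic bound of [A] has the right order, and excluding pencils costs at most a constant factor in each degree. For fixed $k$, examples are given by compact quotients of the complex 2-ball (Thm. 5.4).

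In §1 we reduce the problem to finding enough homotopy invariant iterated integrals. In §2 we describe the theta 1-forms on ball quotients, due to Kazhdan [K] and Shimura [Sh]. Their products satisfy an exchange relation, which is a version of Riemann's addition formula. In §3 we count these forms and separate two kinds of them.

The main construction is in §4. We apply the Gram–Schmidt process to all orderings of a suitable basis of a Hermitian space. This completes *every* tensor of theta forms of the first kind to an invariant iterated integral, on a cover whose degree stays bounded along a congruence tower. The sum over orderings is the class of an apartment in a Tits building; compare the use of the Steinberg module for polylogarithms in [CRR]. In §5 we choose the number field so that no surface in the tower is fibered.

The results we quote from the theory of automorphic forms are stated in 2.2, 3.3 and 5.1. None depends on a conjecture.

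## §1. Iterated integrals and free nilpotent subgroups

This section gives a criterion, in terms of holomorphic forms, for a Kähler group to have large nilpotent quotients.

**Definition 1.1.** Elements $g_1,\dots,g_s$ of a group $G$ are *$k$-free* if the homomorphism $F_s\to G$ that they define is injective on $(\Gamma_i/\Gamma_{i+1})\otimes\mathbb R$ for all $i\le k$.

The groups $\Gamma_iF_s/\Gamma_{i+1}F_s$ are torsion-free, so in this case $F_s/\Gamma_{k+1}F_s$ embeds in $G/\Gamma_{k+1}G$. Also $r_k(G)\ge r_k(F_s)$, and $r_k(F_s)\sim s^k/k$ by Witt's formula.

Let $X$ be compact Kähler and $\Omega=H^0(X,\Omega^1_X)$.

**Definition 1.2.** A tensor $\tau\in\Omega^{\otimes k}$ is *integrable* if, for each $i<k$, it is killed by the map
$$\Omega^{\otimes k}\longrightarrow\Omega^{\otimes(i-1)}\otimes H^0(X,\Omega^2_X)\otimes\Omega^{\otimes(k-i-1)}$$
that wedges the factors $i$ and $i+1$.

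**Proposition 1.3.** *Let $k\geq 2$, and let $P:\Omega\to U$ be a linear projection onto a subspace of dimension $s$. Suppose that $P^{\otimes k}$ maps the integrable tensors onto $U^{\otimes k}$. Then $\pi_1X$ contains $s$ elements that are $k$-free. If $k=2$, the kernel of $\bigwedge^2\Omega\to H^0(X,\Omega_X^2)$ has dimension at least $\binom s2$.*

*Proof.* Let $I$ be the augmentation ideal of $\mathbb C[\pi_1X]$, so that $I/I^2=H_1(X;\mathbb C)$. Holomorphic forms on $X$ are closed. By Chen's theorem [Ch], the iterated integral of an integrable tensor $\tau$ is homotopy invariant. It defines a linear form on $I^k/I^{k+1}$ whose value on a product $z_1\cdots z_k$ of homology classes is $\tau(z_1,\dots,z_k)$.

Choose a basis $u_1,\dots,u_s$ of $U$. Choose $z_a\in H_1(X;\mathbb C)$ so that, for $u\in\Omega$, the period of $u$ on $z_a$ is the coefficient of $u_a$ in $Pu$. By hypothesis the $s^k$ monomials $z_{a_1}\cdots z_{a_k}$ are linearly independent in $I^k/I^{k+1}$.

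This is a Zariski open condition on $(z_1,\dots,z_s)$. It therefore holds for the classes of some $g_1,\dots,g_s\in\pi_1X$. The monomials of lower degree in these classes are also independent, since a relation among them could be multiplied up to degree $k$. Thus $\mathbb C[F_s]\to\mathbb C[\pi_1X]$ is injective on the graded pieces of degree at most $k$. By Magnus' theorem, $(\Gamma_iF_s/\Gamma_{i+1}F_s)\otimes\mathbb C$ embeds in the piece of degree $i$ of $\mathbb C[F_s]$. Hence the $g_a$ are $k$-free.

For $k=2$, the integrable tensors are the direct sum of $\mathrm{Sym}^2\Omega$ and the kernel in the statement. That kernel therefore maps onto $\bigwedge^2U$. ∎

## §2. Theta forms on ball quotients

We set up theta forms so that they are functorial in an auxiliary Hermitian space. The relation we need then follows from decomposing a plane in two ways.

Let $F$ be a totally real number field of degree $d\ge2$, with adele ring $\mathbb A=F_\infty\times\mathbb A_f$. Let $E$ be a totally imaginary quadratic extension of $F$. Fix $\iota\in E^\times$ with $\bar\iota=-\iota$, and a nontrivial character $\psi$ of $\mathbb A/F$.

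Let $(V,h)$ be a Hermitian space over $E$ of dimension $n+1\ge3$. We assume that it has signature $(n,1)$ at one real place $v_0$ and is positive definite at the others. Write $\mathbf G=SU(V)$, and let $\mathbb B$ be the ball of negative lines in $V_{v_0}$.

Fix an $\mathcal O_E$-lattice $L\subset V$, with closure $\hat L$ in $V(\mathbb A_f)$. For a nonzero ideal $\mathfrak a\subset\mathcal O_F$ put
$$K(\mathfrak a)=\{g\in\mathbf G(\mathbb A_f):\ g\hat L=\hat L,\ (g-1)\hat L\subset\mathfrak a\hat L\},\qquad \Delta(\mathfrak a)=\mathbf G(F)\cap K(\mathfrak a).$$
If an integer $N\ge3$ divides $\mathfrak a$, then $\Delta(\mathfrak a)$ is torsion-free and $X(\mathfrak a)=\Delta(\mathfrak a)\backslash\mathbb B$ is a projective manifold. Strong approximation gives $\mathbf G(\mathbb A)=\mathbf G(F)\mathbf G(F_\infty)K(\mathfrak a)$.

Let $W$ be a totally positive definite Hermitian space over $E$. Give $\mathbb W=W\otimes_EV$ the product Hermitian form $(\ ,\ )$ and the symplectic form $\langle x,y\rangle=\mathrm{tr}_{E/F}\big(\iota\cdot(x,y)\big)$. Consider the functions $\Phi$ on $\mathbb W(\mathbb A)$ such that
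$$\Phi(x+z)=\psi(\tfrac12\langle x,z\rangle)\,\Phi(x)\qquad(z\in\mathbb W(F)).$$
Their norm is the $L^2$ norm of $|\Phi|$ on $\mathbb W(\mathbb A)/\mathbb W(F)$. All compact groups and quotients carry their invariant probability measure.

The operators $(\rho(w)\Phi)(x)=\psi(\frac12\langle x,w\rangle)\Phi(x+w)$ satisfy
$$\rho(w)\rho(w')=\psi(\tfrac12\langle w,w'\rangle)\,\rho(w+w').\tag{2.1}$$
They form the irreducible representation of the adelic Heisenberg group with central character $\psi$. Its space $\mathcal S(W)$ of smooth vectors is the restricted tensor product of an archimedean factor and of local factors $\mathcal S_v(W)$ at the finite places.

**Proposition 2.2** ([W]; [GR], §3.1). *There is a unitary representation $r$ of $U(V)(\mathbb A)$ on $\mathcal S(W)$, which is a product of local representations and is smooth at the finite places, such that*
$$r(g)\rho(w)r(g)^{-1}=\rho(gw),\qquad (r(\gamma)\Phi)(0)=\Phi(0)\quad\text{for }\gamma\in U(V)(F).$$

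The groups $\mathbf G(F_v)$ are perfect, so the first identity determines the restriction of $r$ to $\mathbf G(\mathbb A)$. This restriction is therefore compatible with isometries of $W$. For any orthogonal decomposition $W=W_1\oplus W_2$, it acts diagonally on the products $\Phi_1(x_1)\Phi_2(x_2)$.

Fix an orthogonal decomposition $V_{v_0}=V_+\oplus V_-$ into a positive space and a negative line. It determines a complex structure $J$ on $\mathbb W(F_\infty)$, and commuting creation operators $a(w)$ that are complex linear in $w$ for $J$. Their adjoints are the annihilation operators. We identify $E_{v_0}$ with $\mathbb C$ so that $J=i$ on $W\otimes V_+$ and $J=-i$ on $W\otimes V_-$. This identification is the same for all $W$, because $W$ is positive definite.

Let $T(W)\subset\mathcal S(W)$ be the space of *theta functions*, that is, of vectors killed by the annihilation operators. It is the tensor product of the archimedean vacuum line with the finite part of $\mathcal S(W)$. Multiplication of functions gives
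$$T(W_1\oplus W_2)=T(W_1)\otimes T(W_2).$$

Fix $\eta\in V_-$ of norm $-1$. It identifies the tangent space $\mathrm{Hom}(V_-,V_+)$ of $\mathbb B$ at the point $V_-$ with $V_+$. For a line $W=Ef$ and $\Theta\in T(W)$, define
$$\omega_f(\Theta)(g,\xi)=\big(r(g)\,a(f\otimes\xi)\,\Theta\big)(0),\qquad g\in\mathbf G(\mathbb A),\ \xi\in V_+ .$$
The map $\omega_f$ commutes with $\mathbf G(\mathbb A_f)$, which acts on functions of $g$ by right translation.

**Lemma 2.3** (cf. [K], [Sh], [BW] Ch. VIII). *If $K(\mathfrak a)$ fixes $\Theta$, the restriction of $\omega_f(\Theta)$ to $\mathbf G(F_\infty)$ is a holomorphic 1-form on $X(\mathfrak a)$. This form determines $\omega_f(\Theta)$.*

*Proof.* The function is left invariant under $\mathbf G(F)$ and right invariant under $K(\mathfrak a)$. Strong approximation gives the last assertion.

Let $\xi_1,\dots,\xi_n$ be an orthonormal basis of $V_+$. The Fock space at $v_0$ consists of the polynomials in $x_i=a(f\otimes\xi_i)$ and $y=a(f\otimes\eta)$, applied to the vacuum. Up to constants independent of $i$, the $(1,0)$ and $(0,1)$ parts of the tangent vector $\xi_i$ act by $x_iy$ and $\partial_{x_i}\partial_y$. Their commutators
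$$D_{ij}=x_j\partial_{x_i}+\delta_{ij}(y\partial_y+1)$$
span the complexified Lie algebra of the stabilizer of $V_-$.

We have $[D_{ij},x_ly]=(D_{ij}x_l)\,y$. So the map $\xi_l\mapsto x_l$ is equivariant for this stabilizer, which is connected. The compact factors of $\mathbf G(F_\infty)$ fix their vacuum vectors. Thus $\omega_f(\Theta)$ is a $(1,0)$-form. It is holomorphic because $\partial_{x_i}\partial_yx_l=0$. ∎

**Lemma 2.4** (exchange relation). *Let $f_1,f_2$ and $f_1',f_2'$ be orthogonal bases of a plane $W$, with $f_1\wedge f_2=-f_1'\wedge f_2'$. Then the linear maps $\omega_{f_1}\wedge\omega_{f_2}$ and $\omega_{f_1'}\wedge\omega_{f_2'}$, defined on*
$$T(W)=T(Ef_1)\otimes T(Ef_2)=T(Ef_1')\otimes T(Ef_2'),$$
*have sum zero.*

*Proof.* For $\Theta=\Theta_1\otimes\Theta_2$, the value of $\omega_{f_1}(\Theta_1)\wedge\omega_{f_2}(\Theta_2)$ at $(g,\xi,\xi')$ is
$$\Big(r(g)\big[a(f_1\otimes\xi)\,a(f_2\otimes\xi')-a(f_1\otimes\xi')\,a(f_2\otimes\xi)\big]\Theta\Big)(0).$$
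By linearity this formula describes the first map on all of $T(W)$. The operator in brackets is bilinear and alternating in $(f_1,f_2)$, so it depends linearly on $f_1\wedge f_2$. Nothing else in the formula depends on the basis. ∎

## §3. The level and the number of theta forms

We need three facts about theta forms: a bound for their level, a way to distinguish forms coming from different lines, and a lower bound for the dimension that they span.

Give $E^k$ its standard Hermitian form, with orthonormal basis $e_1,\dots,e_k$. Fix an integer $M\geq1$ such that $\psi(\frac12\langle x,y\rangle)=1$ for all $x,y\in M\hat L$. For a prime $\mathfrak p$ of $F$, a subspace $W\subset E^k$ and $j\ge0$, let
$$T_j(W)=\{\Theta\in T(W):\ \rho(w)\Theta=\Theta\ \text{ for all } w\in(W\cap\mathcal O_E^k)\otimes M\mathfrak p^j\hat L\}.$$
These spaces are nonzero and finite dimensional, and $T_0(W)$ does not depend on $\mathfrak p$. Put $K_v=SU(L_v)$.

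Call a finite place $v$ of $F$ *good* if:

- it is inert in $E$ and prime to $2M$;
- $\iota$ is a unit at $v$, the character $\psi_v$ has conductor $\mathcal O_v$, and $L_v$ is self-dual;
- $K_v$ fixes $T_0(E)$ pointwise.

All but finitely many inert places are good. From now on $\mathfrak p$ is good, and $|\mathfrak p|$ denotes its absolute norm.

**Lemma 3.1.** *Let $\ell\subset E^k$ be a line such that $(\ell\cap\mathcal O_E^k)_{\mathfrak p}$ has a generator $f$ of unit norm. Then $T_j(\ell)$ is spanned by the vectors $\rho(w)\Theta$ with $\Theta\in T_0(\ell)$ and $w\in f\otimes\mathfrak p^{-j}L_{\mathfrak p}$. If $K(N)$ fixes $T_0(\ell)$ pointwise, then $K(N\mathfrak p^{2j})$ fixes $T_j(\ell)$ pointwise.*

*Proof.* The lattice $A=f\otimes L_{\mathfrak p}$ is self-dual. So $\mathcal S_{\mathfrak p}(\ell)$ contains a unique $A$-fixed line $\mathbb C\varphi$, and it is the direct sum of the $A$-eigenlines $\mathbb C\rho(w)\varphi$, with $w$ taken modulo $A$. The subgroup $\mathfrak p^jA$ acts trivially on such a line exactly when $w\in\mathfrak p^{-j}A$. This proves the first assertion.

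If $g\in K(N\mathfrak p^{2j})$ and $w\in\mathfrak p^{-j}A$, then $gw-w\in\mathfrak p^jA$. By (2.1), $r(g)\rho(w)\Theta=\rho(gw)\Theta=\rho(w)\Theta$. ∎

**Lemma 3.2.** *Let $v$ be good, and let $f$ be a vector whose norm $b$ has valuation 1 at $v$. Then no nonzero vector of $\mathcal S_v(Ef)$ is fixed by both $\rho(f\otimes L_v)$ and $K_v$.*

*Proof.* Let $\mathbb F\subset\mathbb F'$ be the residue fields of $F_v\subset E_v$, and let $\bar L$ be the reduction of $L_v$. On the space $S$ of vectors fixed by $\rho(f\otimes L_v)$, the operator $\rho_0(x)=\rho(b^{-1}f\otimes x)$ depends only on the class of $x\in L_v$ in $\bar L$. These operators act irreducibly on $S$, and
$$\rho_0(x)\rho_0(y)=\psi_0\big(\tfrac12\mathrm{tr}(\iota\, h(x,y))\big)\rho_0(x+y).$$
Here $\psi_0(t)=\psi_v(t/b)$ is a nontrivial character of $\mathbb F$. The group $K_v$ preserves $S$ and maps onto $SU(\bar L)$.

Let $e\in\bar L$ be nonzero and isotropic, and choose $e'$ with $h(e',e)=1$. Let $S_0$ be the fixed space of $\rho_0(\mathbb F'e)$. The eigenspaces of $\rho_0(\mathbb F'e)$ are the spaces $S_\alpha=\rho_0(\alpha e')S_0$, for $\alpha\in\mathbb F'$.

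For $\lambda\in\mathbb F$, lift to $K_v$ the unitary transvection $x\mapsto x+\lambda\iota\, h(x,e)e$. The lift commutes with $\rho_0(e^\perp)$, which acts irreducibly on $S_0$. It therefore acts on $S_0$ by a scalar $\kappa_\lambda$. By the multiplication rule, it acts on $S_\alpha$ by
$$\kappa_\lambda\,\psi_0(-\lambda\,\iota\bar\iota\,\alpha\bar\alpha).$$

Suppose that $K_v$ fixes $\varphi\in S$, and consider the set of $\alpha$ for which $\varphi$ has a nonzero component in $S_\alpha$. By the formula above, $\alpha\bar\alpha$ is constant on this set. The set is also stable under multiplication by $\mathbb F'^\times$, because $SU(\bar L)$ moves $e$ to any of its nonzero multiples when $\dim\bar L\ge3$. As $|\mathbb F|>2$, the set is contained in $\{0\}$.

Thus $\rho_0(e)\varphi=\varphi$ for every isotropic $e$. Some two of these operators have a nontrivial scalar commutator, so $\varphi=0$. ∎

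For the count we use the Rallis inner product formula in its convergent range, which here is $\dim V>2$. Let $Z=U(1)$ be the center of $U(V)$. For a group $H$ over $F$, write $[H]=H(F)\backslash H(\mathbb A)$.

**Proposition 3.3** ([Li], §2). *Let $\Phi=a(1\otimes\xi)\Theta$ with $\Theta\in T(E)$ and $\xi\in V_+$. The function $t\mapsto(r(t)\Phi,\Phi)$ is integrable on $Z(\mathbb A)$. For each character $\chi$ of $[Z]$, the $\chi$-component of $g\mapsto(r(g)\Phi)(0)$ in $L^2([U(V)])$ has square norm*
$$\int_{Z(\mathbb A)}(r(t)\Phi,\Phi)\,\bar\chi(t)\,dt,$$
*for a Haar measure $dt$ independent of $\Phi$ and $\chi$.*

Such a vector $\Phi$ is an eigenvector of a compact open subgroup of $Z(\mathbb A)$. Summing over $\chi$ therefore gives, for a constant $\kappa>0$,
$$\int_{[U(V)]}|(r(g)\Phi)(0)|^2\,dg=\kappa\sum_{\zeta\in Z(F)}(r(\zeta)\Phi,\Phi),\tag{3.4}$$
and the series converges absolutely.

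Lower bounds for theta lifts in congruence towers were obtained by Cossutta and Marshall [CM]. We need one for a specific space of forms on a single connected quotient, so we give a proof.

**Proposition 3.5.** *There is $c>0$ such that $\dim\omega_1(T_j(E))\ge c\,|\mathfrak p|^{2j(n+1)}$ for all large $j$.*

*Proof.* Choose $\Theta_0\in T_0(E)$ so that $\Phi_0=a(1\otimes\xi_1)\Theta_0$ has norm 1. Let $w$ run through representatives of $\mathfrak p^{-j}L_{\mathfrak p}/L_{\mathfrak p}$. The vectors $\rho(w)\Phi_0$ form an orthonormal basis of a space
$$H_j\subset a(1\otimes\xi_1)T_j(E),\qquad \dim H_j=D_j:=|\mathfrak p|^{2j(n+1)}.$$
This space is the product of a fixed vector away from $\mathfrak p$ with the $\mathfrak p^jL_{\mathfrak p}$-fixed part of $\mathcal S_{\mathfrak p}(E)$. In particular it is stable under $U(L_{\mathfrak p})$.

Consider on $H_j$ the semipositive Hermitian form
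$$Q(\Phi)=\int_{[\mathbf G]}|(r(g)\Phi)(0)|^2\,dg .$$
If $\omega_1(\Theta)=0$, then $Q(a(1\otimes\xi_1)\Theta)=0$. So it suffices to bound the rank of $Q$ from below. We show that its trace is at least $D_j/2$ for large $j$, and that its eigenvalues are bounded independently of $j$.

(i) *The trace.* We have $D_j^{-1}\mathrm{tr}\,Q=\int_{[\mathbf G]}\beta_j$, where
$$\beta_j(g)=D_j^{-1}\sum_w|(r(g)\rho(w)\Phi_0)(0)|^2 .$$
This sum is the same for every orthonormal basis of $H_j$. Hence $\beta_j$ is right invariant under any $K(N)$ that fixes $\Theta_0$. By strong approximation, it is enough to compute its limit for $g\in\mathbf G(F_\infty)$.

Such a $g$ commutes with $\rho(w)$. So $\beta_j(g)$ is the average of $|r(g)\Phi_0|^2$ over the points $w$. This function is continuous, with mean 1, on the real torus
$$V(\mathbb A)/(V(F)+M\hat L)=V(F_\infty)/ML .$$
The points $w$ form the subgroup $\mathfrak p^{-j}ML/ML$. These subgroups become equidistributed, since no nontrivial character of the torus is trivial on all of them. Thus $\beta_j\to1$ pointwise, and Fatou's lemma gives $\liminf D_j^{-1}\mathrm{tr}\,Q\ge1$.

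(ii) *$Q$ is invariant under $U(L_{\mathfrak p})$.* The operators $\rho(w)$ with $w\in\mathfrak p^{-j}L_{\mathfrak p}$ act irreducibly on $H_j$, so they span its endomorphisms. The operator representing $Q$ commutes with $K_{\mathfrak p}$. It is therefore a linear combination of the averages $\int_{K_{\mathfrak p}}\rho(gw)\,dg$.

Since $\dim V\ge3$, every $w\in V_{\mathfrak p}$ is orthogonal to a vector of unit norm in $L_{\mathfrak p}$. The complex reflections in that vector fix $w$ and realize all determinants. So the $U(L_{\mathfrak p})$-orbit of $w$ equals its $K_{\mathfrak p}$-orbit. It follows that each of the averages commutes with $U(L_{\mathfrak p})$.

(iii) *The eigenvalues.* Let $\tilde K$ be the product of $Z(F_\infty)$, of $U(L_{\mathfrak p})$, and of a compact open subgroup at the remaining finite places that fixes $\Phi_0$. The first factor acts on $H_j$ by scalars, so $\tilde K$ preserves $Q$ by (ii). Moreover, $\det\tilde K$ is open in $U(1)(\mathbb A)$.

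Integrate along the fibers of $\det:[U(V)]\to[U(1)]$, writing $g_t$ for an element of determinant $t$. We obtain
$$\int_{[U(V)]}|(r(g)\Phi)(0)|^2dg=\int_{[U(1)]}Q(r(g_t)\Phi)\,dt\ \ge\ c_0\,Q(\Phi)\qquad(\Phi\in H_j),$$
where $Q$ is given by the same integral outside $H_j$, and $c_0>0$ does not depend on $j$.

Every $\zeta\in Z(F)$ is a unit at the inert place $\mathfrak p$, so it preserves the $L_{\mathfrak p}$-fixed line in $\mathcal S_{\mathfrak p}(E)$. Factoring off the place $\mathfrak p$ gives
$$|(r(\zeta)\Phi,\Phi)|\le|(r(\zeta)\Phi_0,\Phi_0)|\,\|\Phi\|^2\qquad(\Phi\in H_j).$$
By (3.4) and its absolute convergence for $\Phi_0$, we get $Q(\Phi)\le C\|\Phi\|^2$ with $C$ independent of $j$. The rank of $Q$ is thus at least $D_j/(2C)$ for large $j$. ∎

## §4. The Malcev completion of congruence lattices

We now construct the integrable tensors required by Prop. 1.3. The fields and the space $V$ are still arbitrary, subject to the assumptions of §2.

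**Theorem 4.1.** *For every $k\ge2$ there is an integer $N\geq 3$ with the following property. For all but finitely many inert primes $\mathfrak p$ there is $c>0$ such that, for all large $j$, the group $\Delta(N\mathfrak p^{2j})$ contains*
$$s_j\ge c\,|\mathfrak p|^{2j(n+1)}$$
*elements that are $k$-free. If $k=2$, the wedge product of holomorphic 1-forms on $X(N\mathfrak p^{2j})$ has a kernel of dimension at least $\binom{s_j}2$.*

*Proof.* (i) *The basis.* Fix a good place $v$. The norm is surjective on the units of the unramified extension $E_v/F_v$. So there is $z\in\mathcal O_E$ such that $b=1+z\bar z$ has valuation 1 at $v$. Consider the basis of $E^k$ given by
$$w_1=e_1,\qquad w_i=e_i+z\,e_{i-1}\quad(2\le i\le k).$$

For a permutation $\sigma$ of $\{1,\dots,k\}$, let $f_i^\sigma$ be the component of $w_{\sigma(i)}$ orthogonal to $w_{\sigma(1)},\dots,w_{\sigma(i-1)}$. The orthogonal bases $(f_1^\sigma,\dots,f_k^\sigma)$ have three properties.

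(a) For the identity permutation, $f_i^{\mathrm{id}}=e_i$.

(b) If $\sigma\ne\mathrm{id}$, some $f_i^\sigma$ is one of $w_2,\dots,w_k$. Indeed, let $i$ be the first index moved by $\sigma$. The preceding vectors span $Ee_1+\dots+Ee_{i-1}$. Since $\sigma(i)>i$, the vector $w_{\sigma(i)}$ is already orthogonal to them.

(c) Let $\sigma'=\sigma\circ(i\ \,i{+}1)$. Then $f_l^{\sigma'}=f_l^\sigma$ for $l\ne i,i+1$, and
$$f_i^{\sigma'}\wedge f_{i+1}^{\sigma'}=-f_i^\sigma\wedge f_{i+1}^\sigma .$$
Indeed, $f_i^\sigma\wedge f_{i+1}^\sigma$ is the wedge of the components of $w_{\sigma(i)}$ and $w_{\sigma(i+1)}$ orthogonal to the first $i-1$ vectors.

(ii) *The level.* There are finitely many lines $\ell=Ef_i^\sigma$. Choose $N\ge3$ so that $K(N)$ fixes all their spaces $T_0(\ell)$ pointwise. All but finitely many inert primes $\mathfrak p\ne v$ are good and satisfy the hypothesis of Lemma 3.1 for all these lines. Fix such a prime.

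Let $\Omega$ be the space of holomorphic 1-forms on $X(N\mathfrak p^{2j})$. By Lemmas 2.3 and 3.1, each $\omega_{f_i^\sigma}$ maps $T_j(Ef_i^\sigma)$ into $\Omega$.

(iii) *The tensor.* Since $\bigoplus_i(Ef_i^\sigma\cap\mathcal O_E^k)\subset\mathcal O_E^k$, we have
$$T_j(E^k)\subset T_j(Ef_1^\sigma)\otimes\dots\otimes T_j(Ef_k^\sigma),$$
with equality for $\sigma=\mathrm{id}$. For $\Theta\in T_j(E^k)$ we can therefore define
$$\tau(\Theta)=\sum_\sigma\big(\omega_{f_1^\sigma}\otimes\dots\otimes\omega_{f_k^\sigma}\big)(\Theta)\ \in\ \Omega^{\otimes k}.$$

Fix $i<k$, and pair $\sigma$ with $\sigma'$ as in (c). Decompose $E^k$ into the plane $Ef_i^\sigma+Ef_{i+1}^\sigma$ and the remaining lines, and expand $\Theta$ accordingly. This decomposition is common to $\sigma$ and $\sigma'$. By Lemma 2.4 their terms cancel once the factors $i$ and $i+1$ are wedged. Thus $\tau(\Theta)$ is integrable.

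(iv) *The projection.* Put
$$U=\omega_1(T_j(E)),\qquad U'=\sum_{i\ge2}\omega_{w_i}(T_j(Ew_i)).$$
View these as spaces of functions on $\mathbf G(\mathbb A)$, and average over right translations by $K_v$. The average is the identity on $U$, because $v$ is good and $v\neq\mathfrak p$. It is zero on $U'$ by Lemma 3.2, because $w_i$ has norm $b$ and $T_j(Ew_i)$ is fixed by $\rho(w_i\otimes L_v)$. Hence $U\cap U'=0$, and there is a projection $P:\Omega\to U$ that kills $U'$.

By (b), $P^{\otimes k}$ kills every term of $\tau(\Theta)$ with $\sigma\neq\mathrm{id}$. By (a),
$$P^{\otimes k}\,\tau(\Theta_1\otimes\dots\otimes\Theta_k)=\omega_1(\Theta_1)\otimes\dots\otimes\omega_1(\Theta_k)\qquad(\Theta_i\in T_j(E)).$$
These tensors span $U^{\otimes k}$. Prop. 1.3 now applies with $s_j=\dim U$, and Prop. 3.5 gives the lower bound for $s_j$. ∎

**Remark 4.2.** For $k=2$ the proof writes each product of two forms in $U$ as a sum of products of other theta forms. What matters is that $N$ does not depend on $j$. The additional forms live on a cover of bounded degree of a quotient that already carries $U$.

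## §5. Nonfibered groups

It remains to compare $s_j$ with the full first Betti number, and to exclude pencils. For surfaces, both can be done with consequences of Rogawski's classification of the automorphic representations of $U(3)$ [R].

We give $\mathbb B$ holomorphic sectional curvature $-4$, and write $\lambda_1$ for the first positive eigenvalue of the Laplacian on functions.

**Proposition 5.1.** *Suppose $n=2$. Let $\Delta\subset\mathbf G(F)$ be a torsion-free congruence subgroup and $X=\Delta\backslash\mathbb B$.*

(i) ([BC], Théorème 1) *$\lambda_1(X)\ge 84/25$.*

(ii) ([MR]; see also [Liu], §4) *The Albanese variety of $X$ is isogenous to a product of abelian varieties with complex multiplication whose reflex fields are contained in $E$.*

(iii) ([Ma]; in this form [GG], §§1 and 3) *Fix $N\geq3$. For all but finitely many primes $\mathfrak p$ there is $C$ such that $b_1(\Delta(N\mathfrak p^m))\le C|\mathfrak p|^{3m}$ for all $m$.*

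The varieties in (ii) come from Hecke characters of $E$. The bound (iii) is stated in the references for principal congruence subgroups of $U(V)$. These coincide with ours: the determinant of such an element is a root of unity congruent to 1 modulo $N$, so it equals 1.

We use (i) to bound the genus of a pencil from above, and (ii) to bound it from below. Comparing a spectral gap with test functions pulled back by a holomorphic map is an idea familiar from the gonality of modular curves [Ab].

**Lemma 5.2.** *There is an absolute constant $g_0$ such that a compact ball quotient $X$ with $\lambda_1(X)\ge2$ has no nonconstant holomorphic map to a curve of genus greater than $g_0$.*

*Proof.* Let $f:X\to C$ be nonconstant and holomorphic, with $C$ of genus $g\ge2$. Give $C$ curvature $-4$, and let $e$ be the square of the operator norm of $df$. The Schwarz lemma, applied to complex geodesics, gives $e\le1$.

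In terms of the Kähler forms, $e\,d\mathrm{vol}_X=f^*\omega_C\wedge\omega_X^{n-1}/(n-1)!$. The direct image of this measure is therefore $\nu\,d\mathrm{vol}_C$, where $\nu$ is the volume of a regular fiber. For a smooth real function $\varphi$ on $C$ it follows that
$$\int_X|\nabla(\varphi\circ f)|^2=\nu\int_C|\nabla\varphi|^2,\qquad\int_X(\varphi\circ f)^2\ge\int_Xe\,(\varphi\circ f)^2=\nu\int_C\varphi^2 .$$
So pulling back does not increase Rayleigh quotients.

The curve has area $\pi(g-1)$, so its diameter $2R$ tends to infinity with $g$. It contains two disjoint open balls of radius $R$. By Cheng's comparison theorem [Cg], the first Dirichlet eigenvalue of each is at most that of a disc of radius $R$ in the plane of curvature $-4$. The latter tends to 1 as $R\to\infty$.

For large $g$ we thus obtain two functions on $X$ with disjoint supports and Rayleigh quotients less than 2. A nonzero linear combination of them has mean zero, so $\lambda_1(X)<2$. ∎

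**Proposition 5.3.** *Suppose that $n=2$, and that $E/\mathbb Q$ is cyclic of degree $2^t$ with $2^{t-1}>g_0$. Then every torsion-free congruence subgroup of $\mathbf G(F)$ is nonfibered.*

*Proof.* Complex conjugation lies in every nontrivial subgroup of $\mathrm{Gal}(E/\mathbb Q)$. So all proper subfields of $E$ are real.

Let $A$ be a simple factor of the Albanese variety of the quotient surface $X$. By 5.1(ii) it has complex multiplication, with reflex field contained in $E$. As $A$ is simple, its CM field is the reflex field of the reflex type. Since $E/\mathbb Q$ is Galois, this field embeds in $E$, and so it equals $E$. Thus $\dim A=2^{t-1}$.

If $X$ maps onto a curve of genus $g\ge2$, the Jacobian of the curve is a quotient of the Albanese variety. Hence $g\ge2^{t-1}>g_0$. This contradicts 5.1(i) and Lemma 5.2. ∎

Such data exist. Take $E=\mathbb Q(\zeta-\zeta^{-1})$, where $\zeta$ is a primitive root of unity of order $2^{t+2}$ and $t$ is large. Take $h=\mathrm{diag}(1,1,a)$, where $a\in F$ is negative at exactly one real place.

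**Theorem 5.4.** *For every $k\ge2$ there is a tower of compact ball quotient surfaces $X_j$, with nonfibered fundamental groups, and there are constants $c,C>0$ and $\varrho>1$, such that for all large $j$:*

- *$b_1(X_j)\le C\varrho^j$;*
- *$\pi_1X_j$ contains at least $c\varrho^j$ elements that are $k$-free.*

*In particular $b_1(X_j)\to\infty$, and $r_i(\pi_1X_j)\asymp b_1(X_j)^i$ for each $i\le k$.*

*Proof.* Choose $E$ and $V$ as in Prop. 5.3, and $N$ as in Thm. 4.1. Choose an inert prime $\mathfrak p$ for which both Thm. 4.1 and 5.1(iii) hold. Then take $X_j=X(N\mathfrak p^{2j})$ and $\varrho=|\mathfrak p|^6$. ∎

**Theorem 5.5.** *There are smooth projective surfaces $S_q$ of irregularity $q=1,2,\dots$, with nonfibered fundamental groups $G_q$, that have the following property. For every $k\geq2$ there is $c_k>0$ such that, for all large $q$, the group $G_q$ contains at least $c_kq$ elements that are $k$-free. Consequently*
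$$\liminf_{q\to\infty}\frac{r_k(G_q)}{r_k(F_{2q})}\ge\Big(\frac{c_k}2\Big)^k>0 .$$

*Proof.* For each $k\ge2$, take the tower $X_{k,j}$ of Thm. 5.4. Denote its constants by $c'_k$, $C_k\ge1$ and $\varrho_k$, and suppose that its conclusions hold for $j\ge j_k\geq0$.

Given $q$, let $Y_k=X_{k,j}$ for the largest $j\ge j_k$ such that $C_k\varrho_k^j\le q/2^k$. If there is no such $j$, let $Y_k$ be a point. Only finitely many $Y_k$ are not points, and their irregularities add up to less than $q$.

Let $Y$ be the product of the $Y_k$, of $\mathbb P^2$, and of enough elliptic curves to make the irregularity equal to $q$. A holomorphic map from $Y$ to a curve of genus at least 2 is constant along each factor, so it is constant. By the Lefschetz theorem, a general surface section $S_q$ of $Y$ has the same fundamental group $G_q$, which is therefore nonfibered.

Now fix $k$ and let $q$ be large. The maximality of $j$ shows that $\pi_1Y_k$ contains at least $c_k'q/(2^kC_k\varrho_k)$ elements that are $k$-free. They remain $k$-free in $G_q$, of which $\pi_1Y_k$ is a direct factor. The last assertion follows from Witt's formula. ∎

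**Corollary 5.6.**

(i) *For each fixed $k$, the maximum of $r_k(G)$ over nonfibered Kähler groups with $b_1(G)=2q$ has exact order $q^k$ as $q\to\infty$.*

(ii) *There is $c>0$ such that, for all large $q$, some smooth projective surface $S$ of irregularity $q$, with no pencil of genus at least 2, satisfies*
$$\dim\ker\Big(\textstyle\bigwedge^2H^0(S,\Omega^1_S)\to H^0(S,\Omega_S^2)\Big)\ge c\,q^2 .$$

*Proof.* In (i), the upper bound is $r_k(F_{2q})$ and the lower bound is Thm. 5.5. For (ii), take $S=S_q$. The holomorphic 1-forms of the factor $Y_2$ pull back injectively to $S_q$, and the last assertion of Thm. 4.1 applies to them. ∎

**Remark 5.7.** The proof gives the exponent in 5.6(i) but not the best constant. The level $N$ in Thm. 4.1 depends on $k$, so the proof does not decide whether any single $G_q$ has an infinite dimensional Malcev algebra.
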